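\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,esint}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}\newcommand\Z{\mathbb Z}\newcommand\E{\mathbb E}
\newcommand\e{\varepsilon}\newcommand\vp{\varphi}
\newcommand\Oe{\Omega_{\e,\eta}}
\newcommand\cW{\mathcal W}\newcommand\cH{\mathcal H}\newcommand\cQ{\mathcal Q}
\newcommand\cR{\mathcal R}\newcommand\cM{\mathcal M}\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}\newcommand\cN{\mathcal N}\newcommand\cZ{\mathcal Z}
\newcommand\fB{\mathfrak B}
\newcommand{\dive}{{\rm div\,}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On uniform estimates for Stokes equations in domains with many small holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

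\begin{abstract}
We study the Stokes equations in a bounded smooth domain of $\R^d$, $d\ge3$, perforated by holes of size $\e\eta$ at mutual distance $\e$. For periodic holes we determine the exact order of the constants in the $L^p$ and $W^{1,p}$ estimates of the velocity, for all $1<p<\infty$ and all $\e,\eta\in(0,1]$. This covers the Darcy, Brinkman and Stokes regimes, as well as the endpoints $p=d,d'$, where a logarithm appears. We also prove resolvent estimates and maximal $L^q$-$L^p$ regularity with constants independent of $\e$ and $\eta$. The results extend to non-periodic holes whose resistance is evenly spread. Without such an assumption they can fail for any $p\neq2$, in contrast with the Laplace equation.
\end{abstract}

\tableofcontents

\section{Introduction}

The object of this paper is the Stokes problem
\begin{equation}\label{1}
\begin{aligned}
\lambda u-\Delta u+\nabla\pi&=F+\dive f,\quad \dive u=0\quad&&\mbox{in }\Oe:=\Omega\setminus\textstyle\bigcup_{z\in\cZ}T_z,\\
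u&=0&&\mbox{on }\partial\Oe .
\end{aligned}
\end{equation}
Here $\Omega\subset\R^d$, $d\ge3$, is a bounded smooth domain, $\e,\eta\in(0,1]$, and $\lambda$ lies in $\Sigma_\theta:=\{0\}\cup\{|\arg\lambda|\le\theta\}$ for a fixed $\theta\in(\pi/2,\pi)$. The \emph{cells} are the cubes $Q_z:=\e(z+(-\frac12,\frac12)^d)$, $z\in\Z^d$, and the set $\cZ:=\{z:Q_z\subset\Omega\}$ is assumed non-empty. The model hole $T$ is the closure of a bounded smooth domain which contains $0$ and has connected boundary. The holes are
\begin{equation}\label{holes}
T_z=x_z+\e\eta\,t_zO_zT\subset Q_z,\qquad {\rm dist}(T_z,\partial Q_z)\ge4c_0\e,\qquad c_0\le t_z\le1,
\end{equation}
with orthogonal matrices $O_z$ and a fixed $c_0>0$. They are \emph{periodic} if $x_z=\e z$, $t_z=1$ and $O_z=I$. The relevant lengths are
\[
\sigma:=\e\eta^{1-\frac d2},\qquad \ell=\ell(\lambda):=(1+|\lambda|+\sigma^{-2})^{-\frac12},\qquad \ell_0:=\ell(0)\simeq\min\{1,\sigma\}.
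\]
We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $\e$, $\eta$, $\lambda$, the data and the choice of $x_z,t_z,O_z$. We write $X\simeq Y$ if $X\lesssim Y\lesssim X$.

For $\lambda=0$, let $A_p,B_p,C_p,D_p$ be the smallest constants such that
\[
\|\nabla u\|_{L^p}\le A_p\|f\|_{L^p}+B_p\|F\|_{L^p},\qquad \|u\|_{L^p}\le C_p\|f\|_{L^p}+D_p\|F\|_{L^p},
\]
with norms taken in $\Oe$. Duality gives $A_p=A_{p'}$, $B_p=C_{p'}$ and $D_p=D_{p'}$, where $1/p+1/p'=1$. Our first theorem therefore determines these constants for all $1<p<\infty$.

\begin{theorem}\label{thm1}
Let the holes be periodic, let $2\le p<\infty$, and set $\kappa_p:=1+\ell_0\,\e^{-1}\eta^{\frac dp-1}$. Then
\begin{equation}\label{sharp}
\begin{gathered}
A_p\simeq\kappa_p\quad(p\ne d),\qquad A_d\simeq\kappa_d+|\log\eta|^{1-\frac1d},\\
B_p\simeq\ell_0\kappa_p,\qquad C_p\simeq\ell_0,\qquad D_p\simeq\ell_0^2 .
\end{gathered}
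\end{equation}
The lower bounds hold without periodicity. For $\lambda=0$ the pressure satisfies
\begin{equation}\label{press}
\inf_{c}\|\pi-c\|_{L^p}\lesssim(\ell_0^{-1}+A_p)\|f\|_{L^p}+(1+B_p)\|F\|_{L^p}.
\end{equation}
\end{theorem}

\begin{remark}
\begin{itemize}
\item If $\sigma\le1$, then $A_p\simeq\eta^{-d|\frac12-\frac1p|}$ for all $1<p<\infty$.
\item For holes of size $\e^\alpha$ with $\alpha>1$, the constant $A_p$ stays bounded as $\e\to0$ if and only if $\max\{p,p'\}\le\max\{2,d-d/\alpha\}$. For $\alpha=1$ it stays bounded for every $p$.
\item If $d=3$, $\e=1$ and $\Omega$ is the unit ball, there is a single hole $\eta T$. As $\eta\to0$, $A_p$ is of order $1$, $|\log\eta|^{2/3}$ and $\eta^{3/p-1}$ for $2\le p<3$, $p=3$ and $p>3$ respectively.
\end{itemize}
\end{remark}

Our second theorem says that the resolvent problem and the evolution problem suffer no loss at all.

\begin{theorem}\label{thm2}
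Let the holes be periodic and let $1<p,q<\infty$. For $\lambda\in\Sigma_\theta$ and $f=0$, the solution to \eqref{1} satisfies
\begin{equation}\label{res}
(1+|\lambda|+\sigma^{-2})\|u\|_{L^p(\Oe)}\lesssim\|F\|_{L^p(\Oe)}.
\end{equation}
The solution to $\partial_tu-\Delta u+\nabla\pi=F$, $\dive u=0$ in $(0,\infty)\times\Oe$, with zero initial and boundary values, satisfies
\begin{equation}\label{mr}
\|\partial_tu\|+(1+\sigma^{-2})\|u\|+B_p^{-1}\|\nabla u\|\lesssim\|F\|
\end{equation}
in the norm of $L^q(0,\infty;L^p(\Oe))$.
\end{theorem}

\subsection{Motivation}

By the work of Tartar \cite{Ta} and Allaire \cite{Al}, the stationary flow in $\Oe$ is described as $\e\to0$ by Darcy's law if $\sigma\to0$, by Brinkman's law if $\sigma\simeq1$, and by the Stokes equations in $\Omega$ if $\sigma\to\infty$. This theory rests on energy estimates; see \cite{JLP} for convergence rates, and \cite{MH} for $L^p$ error bounds in the Brinkman regime. Nonlinear and time-dependent models call for a priori estimates in $L^p$. The classical ones do not apply uniformly, because the Lipschitz character of $\Oe$ degenerates.

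With these applications in view, Lu \cite{Lu1} studied the Laplace equation in a ball with one shrinking hole. He proved that the $W^{1,p}$ estimate is uniform for $d'<p<d$ and is not for $p>d$ or $p<d'$, and he left the endpoints open. He treated the Stokes equations with one hole in \cite{Lu2}. For the Laplace equation with many holes, the case $\eta=1$ is due to Masmoudi \cite{Ma}, and general $\eta$ to Shen \cite{Sh3}, Shen and Wallace \cite{SW}, and Righi and Shen \cite{RS}. The last paper allows bounded domains and non-periodic holes. It obtains the scalar analogue of our upper bound for $A_p$, and shows that it is sharp for $p\ne d,d'$.

Much less is known for the Stokes equations with many holes. Uniform estimates for $\eta=1$ were stated without proof in \cite{Ma}. Shen \cite{Sh2} proved them for $\eta=1$, $\lambda=0$ and the periodically perforated whole space. To our knowledge, the sharp constants for $\eta\to0$ in Theorem \ref{thm1} are new, and Theorem \ref{thm2} is new even for $\eta=1$.

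The difficulty is the pressure. In the scalar problem the holes act as a positive potential, so the influence of the data is screened beyond the distance $\sigma$. The pressure is not screened. Above the scale $\sigma$ the solution operator behaves like a singular integral, whose $L^p$ bounds depend on the arrangement of the holes.

We therefore argue in two steps. Above the scale $\max\{\e,\ell\}$ we compare the flow with a Darcy flow, up to $\partial\Omega$ and uniformly in $\eta$ and $\lambda$. This combines the compactness method of Avellaneda and Lin \cite{AL}, used for Darcy's law in the interior in \cite{Sh2}, with Tartar's oscillating test functions and a real-variable argument in the spirit of \cite{CP,Sh1}. Below that scale we subtract from $u$ the Stokes potentials of the forces exerted by the holes. The remainder solves a Stokes problem in $\Omega$ with a lower order term, and the subtracted part carries all the growth in \eqref{sharp}.

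\subsection{Generalization to non-periodic holes}

The resistance matrix $M$ of $T$ is the symmetric positive definite matrix with $M\xi\cdot\xi=\int|\nabla w|^2$ for $\xi\in\R^d$, where $w$ is the finite energy Stokes flow outside $T$ that equals $\xi$ on $T$ and vanishes at infinity. Put $M_z:=t_z^{d-2}O_zMO_z^{\top}$. A \emph{block} is a cube made of cells $Q_z$ with $z\in\cZ$, and $M_Q$ is the mean of the $M_z$ over a block $Q$. We call the holes \emph{$(\delta,R_*)$-equidistributed} if there is a positive multiple $\rho$ of $\e$, with $\rho\le\delta\sigma$, such that
\[
|M_Q-M_{Q'}|\le\delta\quad\mbox{for all blocks $Q,Q'$ of side $\rho$ with }{\rm dist}(Q,Q')\le R_* .
\]
For instance, translates of one hole, placed anywhere in their cells subject to \eqref{holes}, have this property once $\eta$ is small.

\begin{theorem}\label{thm3}
For each $2\le p<\infty$ there is $\delta=\delta(p,d,\theta,\Omega,T,c_0)>0$ with the following property. Let $0<R_*\le1$, and suppose that either $\sigma\ge R_*$ or the holes are $(\delta,R_*)$-equidistributed. Then the conclusions of Theorem \ref{thm1} hold for $p$, and those of Theorem \ref{thm2} hold for $p$ and $p'$, with constants depending also on $R_*$.
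\end{theorem}

Thus \eqref{holes} alone is enough in the Brinkman and Stokes regimes. In the Darcy regime it is not, although the bound $D_p\lesssim\sigma^2$ holds for the Laplace equation without any such assumption \cite{Sh3,RS}.

\begin{theorem}\label{thm4}
Let $1<p<\infty$, $p\ne2$, let $T=\{|x|\le\frac14\}$, and let $c_0$ be small enough, depending on $p$ and $d$. Along any sequence with $\eta\to0$ and $\sigma\to0$, one can choose $t_z\in[c_0,1]$ so that the holes $T_z=\e z+\e\eta t_zT$ give $\sigma^{-2}D_p\to\infty$.
\end{theorem}

Section \ref{sec2} introduces the tools and two square function estimates, which imply Theorem \ref{thm2} and are proved in Sections \ref{sec3} and \ref{sec4}. Theorem \ref{thm1} is proved in Section \ref{sec5}. These arguments cover Theorem \ref{thm3} at the same time. Section \ref{sec6} proves Theorem \ref{thm4}, and Section \ref{sec7} lists some open questions.

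\section{Reformulation}\label{sec2}

\subsection{Notation and classical results}

Velocities and data are extended by zero to $\R^d$, and $\|\cdot\|_p$ is the norm of $L^p(\R^d)$. The products ``$\cdot$'' and ``$:$'' are bilinear. For a finite family of functions we put $\|(v_j)\|_p:=\|(\sum_j|v_j|^2)^{1/2}\|_p$. A linear estimate extends to families with a comparable constant, as one sees by applying it to Gaussian sums. We denote by $\cM$ the uncentered maximal operator over cubes, and recall the Fefferman--Stein inequality $\|(\cM v_j)\|_p\le C\|(v_j)\|_p$. We use the following facts, for $1<p<\infty$.

\medskip\noindent{\bf(F1)} In a fixed bounded smooth domain, the Stokes problem is well posed in $W^{1,p}_0$, and in $W^{2,p}$ when $f=0$ \cite[Chapter IV]{Ga}.

\medskip\noindent{\bf(F2)} On a bounded Lipschitz domain, Bogovskii's operator $\fB$ satisfies $\dive\fB g=g$ for $g$ of mean zero, and maps such $g\in W^{k,p}_0$ boundedly into $W^{k+1,p}_0$, $k\ge0$. On domains that are star-shaped with respect to a ball, it is an integral operator that depends only on the ball \cite[Section III.3]{Ga}.

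\medskip\noindent{\bf(F3)} Let $v_j$ solve the Stokes resolvent problem in $\Omega$ or in $\R^d\setminus T$, with zero boundary values, parameter $\lambda_j\in\Sigma_\theta\setminus\{0\}$ and source $F_j$. Then
\begin{equation}\label{F3a}
\|(\lambda_jv_j)\|_p\le C\|(F_j)\|_p .
\end{equation}
In $\Omega$, with parameters $\mu_j\ge1$ and sources $F_j+\dive f_j$, one also has
\begin{equation}\label{F3b}
\|(\mu_j^{1/2}\nabla v_j)\|_p\le C\|(F_j)\|_p+C\|(\mu_j^{1/2}f_j)\|_p .
\end{equation}
Indeed, in both domains the Stokes operator $\mathbb A$ has bounded imaginary powers of angle zero \cite{Gi,GS,NS}. Hence it is $R$-sectorial of angle zero \cite[Section 4]{DHP}, which is \eqref{F3a}. The families $\mu^{1/2}\mathbb A^{1/2}(\mu+\mathbb A)^{-1}$ and $\mathbb A(\mu+\mathbb A)^{-1}$ are then $R$-bounded \cite{KW}. In $\Omega$, the operator $\nabla\mathbb A^{-1/2}$ is bounded in $L^p$ and in $L^{p'}$ \cite{Gi}. Composing with it and with its adjoint gives \eqref{F3b}.

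\subsection{Operators attached to the holes}

Put $r:=\e\eta$ and
\[
\omega_p:=\e^{-1}\eta^{\frac dp-1},\qquad
b_p:=\begin{cases}\eta^{1-\frac dp},&p<d,\\ (1+|\log\eta|)^{1-\frac1d},&p=d,\\ 1,&p>d.\end{cases}
\]
Then $\omega_2=\sigma^{-1}$, $\e b_p\omega_p=1$ for $p<d$, and $\e b_p\lesssim\sigma$ for $p\ge2$. Fix $c_1\le c_0$ so small that $N:=\{{\rm dist}(\cdot,T)<c_1\}$ and $N\setminus T$ are smooth domains. Set $N_z:=x_z+rt_zO_zN$ and
\[
m_{z,p}(v):=\Big(\fint_{N_z}|v|^p+r^p|\nabla v|^p\Big)^{\frac1p},\qquad [v]_p:=\Big(\sum_{z\in\cZ}\e^d\,m_{z,p}(v)^p\Big)^{\frac1p}.
\]

\begin{lemma}\label{lem:mean}
For $1<p<\infty$,
\begin{equation}\label{mean}
\e^{\frac dp}m_{z,p}(v)\lesssim\|v\|_{L^p(Q_z)}+\e b_p\|\nabla v\|_{L^p(Q_z)},\qquad [v]_p\lesssim\|v\|_p+\e b_p\|\nabla v\|_p .
\end{equation}
If $v=0$ on $T_z$, then $\|v\|_{L^2(Q_z)}\lesssim\sigma\|\nabla v\|_{L^2(Q_z)}$. If $v\in H^1_0(\Oe)$, then $\|v\|_2\lesssim\ell_0\|\nabla v\|_2$.
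\end{lemma}

\begin{proof}
Let $S=N_z$ or $S=T_z$. We average the inequality $|v(x)-\fint_{Q_z}v|\le C\int_{Q_z}|x-y|^{1-d}|\nabla v(y)|\,dy$ over $x\in S$ and use H\"older's inequality:
\[
\Big|\fint_Sv-\fint_{Q_z}v\Big|\lesssim\int_{Q_z}\frac{|\nabla v(y)|\,dy}{(r+|y-x_z|)^{d-1}}\lesssim\e^{1-\frac dp}\,b_p\|\nabla v\|_{L^p(Q_z)}.
\]
Poincar\'e's inequality in $N_z$ and the bound $\eta^{1-d/p}\le b_p$ now give \eqref{mean}. The choice $S=T_z$, $p=2$ gives the second claim. If $z\notin\cZ$, a function $v\in H^1_0(\Oe)$ vanishes on a fixed portion of $3Q_z$, so $\|v\|_{L^2(Q_z)}\lesssim\e\|\nabla v\|_{L^2(3Q_z)}$. Since $\e\le\sigma$, the last claim follows by summation and Poincar\'e's inequality in $\Omega$.
\end{proof}

We next recall the restriction operator of \cite{Ta,Al}. Multiply $v$ by a cut-off function in $C_c^\infty(N_z)$ that equals $1$ on $T_z$, and correct the divergence by (F2) in $N_z\setminus T_z$. This defines a linear map $v\mapsto E_zv\in W^{1,p}_0(N_z)$ such that $E_zv=v$ on $T_z$, $\dive E_zv$ is constant on $N_z\setminus T_z$, and, by scaling,
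\begin{equation}\label{E}
m_{z,p}(E_zv)\lesssim m_{z,p}(v).
\end{equation}
If $v$ is solenoidal, so is $E_zv$. The field $\cR v:=v-\sum_zE_zv$ vanishes on the holes. For $1<p\le2$, \eqref{mean} and \eqref{E} give, globally and on each cell,
\begin{equation}\label{R}
\|\cR v\|_p\lesssim\|v\|_p+\e\|\nabla v\|_p,\qquad\|\nabla\cR v\|_p\lesssim\omega_p\|v\|_p+\|\nabla v\|_p .
\end{equation}
Following \cite{LA}, we extend the pressure in \eqref{1} to $T_z$ by its mean over $N_z\setminus T_z$. Then $\int\pi\,\dive E_zv=0$, so
\begin{equation}\label{Rp}
\int_\Omega\pi\,\dive v=\int_{\Oe}\pi\,\dive\cR v .
\end{equation}

Our last operators are a version of Allaire's test functions, applied to an arbitrary solenoidal field $v$. Let
\[
S_z:=\{x\in Q_z:c_0\e<{\rm dist}(x,\partial Q_z)<2c_0\e\}.
\]
Let $\vp_z\in C_c^\infty(Q_z)$ be a rescaled fixed cut-off function, equal to $1$ in the cube enclosed by $S_z$, with $\nabla\vp_z$ supported in $S_z$. Let $\fB_z$ be Bogovskii's operator of $S_z$. Let $(w_z,q_z)$ be the finite energy solution of the homogeneous Stokes equations in $\R^d\setminus T_z$ that vanishes at infinity and has $w_z=-v$ on $\partial T_z$. We extend it by $(-v,0)$ to $T_z$ and put
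\[
\hat w_z:=\vp_zw_z-\fB_z(w_z\cdot\nabla\vp_z),\qquad h_z:=1_{S_z}\big(-\Delta\hat w_z+\nabla(\vp_zq_z)\big),
\]
\[
\cW v:=\sum_{z\in\cZ}\hat w_z,\qquad\cQ v:=\sum_{z\in\cZ}\vp_zq_z,\qquad\cH v:=\sum_{z\in\cZ}h_z .
\]
Each $\hat w_z$ is solenoidal with compact support, so it has mean zero. By construction,
\begin{equation}\label{Weq}
v+\cW v=0\ \mbox{ on the holes},\qquad-\Delta\cW v+\nabla\cQ v=\cH v\ \mbox{ outside the holes}.
\end{equation}

\begin{lemma}\label{lem:W}
Let $2\le p<\infty$, $z\in\cZ$ and $m:=m_{z,p}(v)$. Then
\[
\Big(\fint_{Q_z}|\cW v|^p\Big)^{\frac1p}\lesssim\frac m{b_p},\qquad\Big(\fint_{Q_z}|\nabla\cW v|^p+|\cQ v|^p\Big)^{\frac1p}\lesssim\omega_pm,\qquad\sup_{Q_z}|\cH v|\lesssim\frac m{\sigma^2}.
\]
Consequently,
\begin{equation}\label{W}
\begin{gathered}
\|\cW v\|_p\lesssim\|v\|_p+\e\|\nabla v\|_p,\qquad\|\nabla\cW v\|_p\lesssim\omega_p[v]_p,\\
\|\cH v\|_p\lesssim\sigma^{-2}\|v\|_p+\sigma^{-1}\|\nabla v\|_p .
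\end{gathered}
\end{equation}
For a constant vector $\xi$ one has $\fint_{Q_z}\cH\xi=\sigma^{-2}M_z\xi$.
\end{lemma}

\begin{proof}
A similarity maps $T_z$ to $T$. The energy estimate, local $W^{1,p}$ regularity and the decay of exterior flows \cite[Chapters IV and V]{Ga} therefore give
\[
m_{z,p}(w_z)+r\Big(\fint_{N_z}|q_z|^p\Big)^{\frac1p}\lesssim m,
\]
and, for $x\notin N_z$, $k\ge0$ and $\varrho:=r+|x-x_z|$,
\[
|\nabla^kw_z|+\varrho\,|\nabla^kq_z|\le C_k\,m\,r^{d-2}\varrho^{2-d-k}.
\]
By (F2) and Sobolev embedding, $|\nabla^k\hat w_z|\lesssim m\eta^{d-2}\e^{-k}$ in $S_z$. This bounds $h_z$, because $\eta^{d-2}\e^{-2}=\sigma^{-2}$. The second estimate follows by integration, since $p(d-1)>d$. For the first, we use $(r/\varrho)^{d-2}\le(r/\varrho)^{\beta}$ with $\beta=\frac dp-1$, $\frac12$, $0$ for $p<d$, $p=d$, $p>d$ respectively. As $\beta p<d$, the $L^p$ mean of the right-hand side is $\lesssim\eta^\beta\lesssim b_p^{-1}$. Summation and \eqref{mean} give \eqref{W}.

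Let $(w,q)$ and $(w',q')$ be the exterior flows for constants $\xi$ and $\xi'$. The distribution $g:=-\Delta w+\nabla q$ is supported in $T_z$. The sum $g+h_z$ is the divergence of a compactly supported field, so it annihilates constants. Hence
\[
\xi'\cdot\int h_z=-\langle g,\xi'\rangle=\langle g,w'\rangle=\int\nabla w:\nabla w'=r^{d-2}M_z\xi\cdot\xi' .
\]
Dividing by $\e^d$ proves the last claim.
\end{proof}

\subsection{Square function estimates}

If $u$ solves \eqref{1}, then $U:=\ell^{-2}u$ solves
\begin{equation}\label{2}
\ell^2(\lambda-\Delta)U+\nabla\pi=F+\dive f .
\end{equation}
We attach to this equation the densities
\[
\begin{aligned}
e(v)&:=|v|^2+\ell^2|\nabla v|^2,&\cD&:=|F|^2+\ell^{-2}|f|^2,\\
a(v,w)&:=\ell^2(\lambda v\cdot\bar w+\nabla v:\nabla\bar w),\qquad&a_+(v)&:=\ell^2(|\lambda||v|^2+|\nabla v|^2).
\end{aligned}
\]
With $\vartheta:=\frac12\arg\lambda$ (and $\vartheta=0$ if $\lambda=0$), we have
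\begin{equation}\label{rot}
{\rm Re}\big({\rm e}^{-i\vartheta}a(v,v)\big)=a_+(v)\cos\vartheta,\qquad\cos\vartheta\ge\cos(\theta/2)>0 .
\end{equation}
Together with Lemma \ref{lem:mean} and the definition of $\ell$, this gives
\begin{equation}\label{coer}
\int e(v)\lesssim\Big|\int a(v,v)\Big|\quad\mbox{for }v\in H^1_0(\Oe),\qquad\mbox{and hence}\qquad\int e(U)\lesssim\int\cD .
\end{equation}

We use a dyadic grid whose cubes have sides $2^k\e$, $k\in\Z$, and which contains the cells. Let $\E_t$ denote averaging over the dyadic cubes of side $t$. Let $s=s(\lambda)$ be the smallest dyadic side with $s\ge\max\{\e,\ell\}$. The three cases in our theorems are collected in one hypothesis:

\medskip\noindent
$(H_\delta)$\quad the holes are periodic (and then $R_*:=1$), or $\sigma\ge R_*$, or the holes are $(\delta,R_*)$-equidistributed.

\medskip
Consider finitely many solutions $u_j$ to \eqref{1} in the same domain, with parameters $\lambda_j\in\Sigma_\theta$ and data $F_j,f_j\in L^p$. Let $\ell_j,s_j,\cD_j$ be the corresponding quantities, and put
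\[
e_j:=\ell_j^{-4}|u_j|^2+\ell_j^{-2}|\nabla u_j|^2,\qquad\cN:=\Big\|\Big(\sum_j\cD_j\Big)^{\frac12}\Big\|_p .
\]
The constants below do not depend on the number of solutions.

\begin{theorem}\label{thm:large}
For $2\le p<\infty$ there is $\delta=\delta(p,d,\theta,\Omega,T,c_0)>0$ such that $(H_\delta)$ implies
\begin{equation}\label{large}
\Big\|\Big(\sum_j\E_{s_j}e_j\Big)^{\frac12}\Big\|_p\lesssim\cN .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:sq}
Under the same assumptions, if all $f_j=0$, then $\|(\ell_j^{-2}u_j)\|_p\lesssim\|(F_j)\|_p$.
\end{theorem}

\begin{proposition}
Theorem \ref{thm:sq} implies \eqref{res} and \eqref{mr} for the exponents $p$ and $p'$.
\end{proposition}

\begin{proof}
Write $u=\mathcal S(\lambda)F$. Theorem \ref{thm:sq} says that the family $\ell(\lambda)^{-2}\mathcal S(\lambda)$, $\lambda\in\Sigma_\theta$, is $R$-bounded on $L^p$, uniformly in $\e$ and $\eta$. The same holds on $L^{p'}$, because $\mathcal S(\lambda)^*=\mathcal S(\bar\lambda)$. This contains \eqref{res}.

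After Fourier transform in time, the maps $F\mapsto\partial_tu$ and $F\mapsto\ell_0^{-2}u$ have the symbols $m_1(\tau)=i\tau\mathcal S(i\tau)$ and $m_2(\tau)=\ell_0^{-2}\mathcal S(i\tau)$. These are uniformly $R$-bounded, and so are $\tau m_1'=m_1-m_1^2$ and $\tau m_2'=-m_1m_2$. By the multiplier theorem of Weis \cite{We}, such symbols define operators on $L^q(\R;L^p(\R^d))$ with norms controlled by $p$, $q$ and the $R$-bounds; likewise for $p'$. This estimates the first two terms of \eqref{mr}. For the third, we use the stationary problem with source $F-\partial_tu$.
\end{proof}

\section{Proof of Theorem \ref{thm:large}}\label{sec3}

In this section a constant is called \emph{structural} if it depends only on $d,\theta,\Omega,T,c_0$. The main step is to show that the energy does not concentrate in cubes much larger than $s$.

\begin{lemma}\label{lem:key}
There is a structural constant $C_0\ge3^d$ with the following property. For every $\gamma>0$ there is $\delta\in(0,1)$, independent of $R_*$, such that under $(H_\delta)$
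\begin{equation}\label{key}
\int_Q\Big(\E_\e e(U)-C_0\fint_{3Q}e(U)\Big)_+\le\gamma\int_{3Q}e(U)+\frac1\delta\int_{3Q}\cD
\end{equation}
for every solution $u=\ell^2U$ to \eqref{1} and every dyadic cube $Q$ of side $R\in[s/\delta,\delta R_*]$.
\end{lemma}

The proof occupies the next three subsections. The constant $C_0$ is specified at its end.

\subsection{Rescaling and compactness of the pressure}\label{sec:P}

Suppose that \eqref{key} fails for some $\gamma>0$ along a sequence $\delta=\delta_n\to0$. All objects now depend on $n$; we often omit this index, and we pass to subsequences freely. Normalize $\fint_{3Q}e(U_n)=1$. The left-hand side of \eqref{key} is at most $\int_Qe(U_n)$, so $\fint_{3Q}\cD\to0$.

We translate and dilate so that $Q=(-\frac12,\frac12)^d$. All lengths, as well as $\pi$ and $f$, are divided by $R$, and $\lambda$ is multiplied by $R^2$. This preserves \eqref{2}, \eqref{coer} and the cellwise estimates of Section \ref{sec2}. Before the dilation we had $\ell\le\delta^2$. Thus in the new variables
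\begin{equation}\label{par}
\e,\ell\le s\to0,\qquad\ell^2(|\lambda|+\sigma^{-2})\to1,
\end{equation}
and
\begin{equation}\label{contra}
\int_Q\big(\E_\e e(U_n)-C_0\big)_+>\gamma .
\end{equation}

Let $\Omega_n$ be the image of $\Omega$. It meets $Q$, and $R\to0$. So either $\Omega_n\supset3Q$ for all $n$, and we put $H=\R^d$, or $\Omega_n$ is bounded in $4Q$ by graphs that converge in $C^1$ to the boundary of an open half-space $H$ whose closure meets $\overline Q$. Put $V_n:=\Omega_n\cap2Q$ and $V:=H\cap2Q$, and fix a ball compactly contained in $V$. The slopes of the graphs tend to zero. Hence $V$, $2Q$ and, for large $n$, $V_n$ are star-shaped with respect to this ball, and they share one operator $\fB$.

We may assume that $U_n\rightharpoonup U_\infty$ in $L^2(3Q)$. The limit is solenoidal and vanishes outside $H$. Let $P_n$ be the extended pressure, normalized to have mean zero in $V_n$ and set to zero elsewhere. We test \eqref{2} with $\cR v$ and use \eqref{R}, \eqref{Rp} and $\ell\le\sigma$. With a structural $C$, this gives
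\begin{equation}\label{P}
\Big|\int P_n\,\dive v\Big|\le C\big(\|v\|_2+s\|\nabla v\|_2\big),\qquad v\in H^1_0(V_n).
\end{equation}
The choice $v=\fB\bar P_n$ shows that $P_n$ is bounded in $L^2$. Let $P$ be its weak limit, which has mean zero and vanishes outside $V$. Then $\fB\bar P_n\to\fB\bar P\in H^1_0(V)$ strongly in $L^2$. Taking $v=\fB\bar P_n-\phi$ with $\phi\in C_c^\infty(V)$, we get
\[
\limsup_n\Big|\|P_n\|_2^2-\int P\,\dive\phi\Big|\le C\|\fB\bar P-\phi\|_2 .
\]
Letting $\phi\to\fB\bar P$ in $H^1$ shows that $\|P_n\|_2\to\|P\|_2$. We may also take $v=\phi$ in \eqref{P}. Therefore
\begin{equation}\label{Pconv}
P_n\to P\ \mbox{ in }L^2,\qquad G:=-\nabla P\in L^2(V),\qquad\|G\|_{L^2(V)}\le C,
\end{equation}
with $C$ structural.

We call $(v_n)$ a \emph{test sequence with limit $v$} if each $v_n\in H^1(3Q)$ is solenoidal and vanishes on the holes, $\int_{3Q}e(v_n)$ is bounded, and $v_n\rightharpoonup v$ in $L^2(3Q)$. Test \eqref{2} with $\psi\bar v_n$. The data contribute $o(1)$, and the viscous term containing $\nabla\psi$ is $O(\ell)$. By \eqref{Pconv},
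\begin{equation}\label{lim1}
\int\psi\,a(U_n,v_n)\to\int_VP\,\nabla\psi\cdot\bar v=\int_V\psi\,G\cdot\bar v,\qquad\psi\in C_c^\infty(V).
\end{equation}
For $v_n=U_n$, \eqref{lim1} holds for all $\psi\in C_c^\infty(2Q)$. Indeed, $\psi\bar U_n$ is still an admissible test function. For the last equality we extend $P|_V$ to $H^1(2Q)$ and use that $U_\infty$ is solenoidal in $2Q$ and zero outside $H$.

\subsection{Correctors}\label{sec:corr}

\begin{lemma}\label{lem:corr}
There are matrix fields $W_n$ and a constant matrix $K$ such that, for each $\xi\in\mathbb C^d$, $(W_n\xi)$ is a test sequence with limit $K\xi$. They satisfy $\E_\e e(W_n)\le C$ and $|K|\le C$ with $C$ structural, and for every test sequence
\begin{equation}\label{lim2}
\int\psi\,a(W_n\xi,v_n)\to\int\psi\,\xi\cdot\bar v,\qquad\psi\in C_c^\infty(V).
\end{equation}
\end{lemma}

\begin{proof}
For large $n$, every cell that meets the support of $\psi$ contains a hole.

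\emph{Periodic holes.} Let $W_n\xi$ be the periodic solenoidal field that vanishes on the periodically repeated holes and solves $\ell^2(\lambda-\Delta)W_n\xi+\nabla\Pi_n=\xi$ outside them, with $\Pi_n$ periodic. By \eqref{rot}, \eqref{par} and the Poincar\'e inequality on a cell, it exists and $\fint_{Q_z}e(W_n)\le C$. Let $K$ be the limit of $\fint_{Q_z}W_n$. We extend $\Pi_n$ to the holes as in \eqref{Rp} and normalize it to have mean zero. The argument for \eqref{P}, with Bogovskii's operator of one cell, gives $\fint_{Q_z}|\Pi_n|^2\le Cs^2|\xi|^2\to0$. Testing the equation with $\psi\bar v_n$ gives \eqref{lim2}.

\emph{The other two cases.} If $\sigma\ge R_*$, then $\e,\ell\le\delta^2\sigma$. If the holes are equidistributed, then $\e\le\rho\le\delta\sigma$. In both cases $b_2^{-1}=\e/\sigma\to0$. Let $\ell^2\lambda\to\nu\in\Sigma_\theta$ and $\ell/\sigma\to\tau$, so that $|\nu|+\tau^2=1$.

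If $\tau>0$, we are in the equidistributed case and $\rho/\ell\to0$. The means $M_{Q'}$ over the blocks $Q'$ of side $\rho$ that meet $2Q$ then converge uniformly to one matrix $M_\infty$. If $\tau=0$, put $M_\infty=I$. The matrix $M_\infty$ is symmetric, with eigenvalues between two positive structural constants. Hence
\[
K:=(\nu I+\tau^2M_\infty)^{-1}
\]
has a structural bound. Put $\zeta:=K\xi$ and $W_n\xi:=\zeta+\cW\zeta$. By Lemma \ref{lem:W} with $p=2$, we have $\E_\e e(W_n)\le C$ and $\cW\zeta\to0$ in $L^2(3Q)$, while $\ell\,\cQ\zeta$ is bounded in $L^2(3Q)$. Testing \eqref{Weq} with $\psi\bar v_n$ gives
\[
\int\psi\,a(W_n\xi,v_n)=\nu\int\psi\,\zeta\cdot\bar v+\frac{\ell^2}{\sigma^2}\int\sigma^2\cH\zeta\cdot\psi\bar v_n+o(1).
\]
The field $\sigma^2\cH\zeta$ is bounded, so we are done if $\tau=0$. If $\tau>0$, we tile the support of $\psi$ by blocks $Q'$ of side $\rho$, and replace $\psi\bar v_n$ by its mean on each block. The error is at most $C\rho\|\nabla(\psi v_n)\|_2=O(\rho/\ell)$. The mean of $\sigma^2\cH\zeta$ on $Q'$ is $M_{Q'}\zeta$. Thus the last integral tends to $\int\psi\,M_\infty\zeta\cdot\bar v$, and \eqref{lim2} follows.
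\end{proof}

\subsection{Darcy problem in a half-space}

We have $a(v,\bar w)=a(w,\bar v)$, and conjugates of test sequences are test sequences. Applying \eqref{lim2} to two correctors shows that $K=K^\top$. Comparing \eqref{lim1} for $v_n=\overline{W_n\xi}$ with \eqref{lim2} for $v_n=\bar U_n$ then gives Darcy's law
\begin{equation}\label{darcy}
U_\infty=KG\quad\mbox{in }V.
\end{equation}

We check that $K$ is elliptic. The field $\cR\xi$ has mean $\xi$ on each cell, because $E_z\xi$ is solenoidal with compact support. By \eqref{R}, $\E_\e e(\cR\xi)\le C|\xi|^2$. So $(\cR\xi)$ is a test sequence with limit $\xi$. For $\psi\ge0$ with $\int\psi=1$, \eqref{lim2} and the Cauchy--Schwarz inequality give
\[
|\xi|^2=\lim_n\int\psi\,a(W_n\xi,\cR\xi)\le C|\xi|\liminf_n\Big(\int\psi\,a_+(W_n\xi)\Big)^{\frac12}.
\]
Let $\vartheta_n\to\vartheta_\infty$. By \eqref{rot} and \eqref{lim2} with $v_n=W_n\xi$, we obtain ${\rm Re}({\rm e}^{i\vartheta_\infty}K\xi\cdot\bar\xi)\ge c|\xi|^2$ with a structural $c>0$.

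Since $U_\infty$ is solenoidal in $2Q$,
\[
\int_VK\nabla P\cdot\nabla\psi=0\qquad\mbox{for all }\psi\in C_c^\infty(2Q).
\]
This is a coercive equation with constant coefficients and a homogeneous conormal condition on the hyperplane $\partial H$. Caccioppoli's inequality controls all tangential derivatives of $\nabla P$, and the equation then controls the normal ones. Hence $P$ is smooth in $V$ and, by \eqref{Pconv},
\begin{equation}\label{lip}
\sup_{H\cap\frac32Q}|G|\le C,\qquad C\mbox{ structural}.
\end{equation}

Choose $\phi\in C_c^\infty(\frac32Q)$ with $\phi=1$ on $Q$, and $\chi\in C_c^\infty(V)$, both with values in $[0,1]$. We write
\[
\phi U_n=y_1+y_2+y_3:=\phi\chi W_nG+\phi\chi(U_n-W_nG)+\phi(1-\chi)U_n .
\]
In the energies of these fields, a derivative falling on $\phi$, $\chi$ or $G$ carries a factor $\ell\to0$. By Lemma \ref{lem:corr} and \eqref{lip}, $\E_\e e(y_1)\le C_1$ for large $n$, where $C_1$ is structural. We take $C_0:=\max\{3C_1,3^d\}$.

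Both $y_2$ and $y_3$ are admissible in \eqref{coer}. Expand $a(y_2,y_2)$ and apply \eqref{lim1} and \eqref{lim2}, absorbing the components of $G$ into $\psi$. This gives
\[
\int a(y_2,y_2)\to\int_V\phi^2\chi^2\big(G\cdot\bar U_\infty-G\cdot\overline{KG}-G\cdot\bar U_\infty+G\cdot\overline{KG}\big)=0,
\]
so $\int e(y_2)\to0$. For $y_3$ we use \eqref{lim1} up to the boundary, together with \eqref{darcy} and \eqref{lip}:
\[
\limsup_n\int e(y_3)\le C\Big|\int_V\phi^2(1-\chi)^2\,G\cdot\overline{KG}\Big|\le C\int_V(1-\chi)^2 .
\]
The cube $Q$ is made of cells, and $e(U_n)\le3\sum_ie(y_i)$ in $Q$. Therefore
\[
\limsup_n\int_Q\big(\E_\e e(U_n)-C_0\big)_+\le C\int_V(1-\chi)^2 .
\]
A suitable $\chi$ makes the right-hand side smaller than $\gamma$. This contradicts \eqref{contra} and proves Lemma \ref{lem:key}.

\subsection{End of the proof}

We return to the original variables. For $p=2$, \eqref{large} is the energy estimate \eqref{coer}. Let $q:=p/2>1$, let $\gamma$ be fixed below, and take $\delta$ from Lemma \ref{lem:key}. Let $L\ge1/\delta$ be a power of $2$, and put
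\[
\cE:=\sum_j\E_{Ls_j}e_j,\qquad\cD:=\sum_j\cD_j .
\]
The function $\cE$ is bounded and has compact support. We claim that every dyadic cube $Q$ of side $R\le\delta R_*$ satisfies
\begin{equation}\label{GR}
\int_Q\Big(\cE-C_0\fint_{3Q}\cE\Big)_+\le\gamma\int_{3Q}\cE+\frac1\delta\int_{3Q}\cD .
\end{equation}
The positive part is subadditive, so it is enough to treat one index $j$. If $Ls_j\le R$, then $e_j$ and $\E_{Ls_j}e_j$ have the same integral over $3Q$, and we use Lemma \ref{lem:key} and Jensen's inequality. If $Ls_j>R$, then $\E_{Ls_j}e_j$ is constant on $Q$, and the left-hand side vanishes because $C_0\ge3^d$.

Let $t>t_0:=(\delta R_*)^{-d}\|\cE\|_1$, and consider the maximal dyadic cubes with $\fint_{3Q}\cE>t$. They have side at most $\delta R_*$, lie in $\{\cM\cE>t\}$, and cover $\{\cE>t\}$ up to a null set. By maximality, $\fint_{3Q}\cE\le2^dt$. Summing \eqref{GR} over these cubes gives
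\[
\int(\cE-2^dC_0t)_+\le6^d\gamma\,t\,|\{\cM\cE>t\}|+\frac{3^d}\delta\int_{\{\cM\cE>t\}}\cM\cD .
\]
For $t\le t_0$ we bound the left-hand side by $\|\cE\|_1$. We multiply by $t^{q-2}$, integrate over $t>0$, and use the maximal theorem:
\[
\|\cE\|_q^q\le C_2\big(\gamma\|\cE\|_q^q+\delta^{-1}\|\cD\|_q\|\cE\|_q^{q-1}+t_0^{q-1}\|\cE\|_1\big),\qquad C_2=C_2(d,q,C_0).
\]
Fix $\gamma=1/(2C_2)$. By \eqref{coer} and the boundedness of $\Omega$, $\|\cE\|_1\lesssim\|\cD\|_1\lesssim\|\cD\|_q$. Hence $\|\cE\|_q\lesssim\|\cD\|_q$. Since $\E_{s_j}e_j\le L^d\,\E_{Ls_j}e_j$, Theorem \ref{thm:large} is proved.

\section{Proof of Theorem \ref{thm:sq}}\label{sec4}

It remains to remove the averages from \eqref{large}. In this section $2\le p<\infty$, and $(H_\delta)$ is used only through \eqref{large}. We treat separately the indices with $|\lambda_j|\le\e^{-2}$ and those with $|\lambda_j|>\e^{-2}$.

\subsection{Decomposition}

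\begin{lemma}\label{lem:dec}
Let $u$ solve \eqref{1} with $F,f\in L^p$. There is a solenoidal $v\in W^{1,p}_0(\Omega)$ such that $u=v+\cW v$ and, for some pressure $\tilde\pi$,
\begin{equation}\label{veq}
-\Delta v+\nabla\tilde\pi=F-\lambda u+\dive f-\cH v\quad\mbox{in }\Omega .
\end{equation}
Moreover, on every cell,
\begin{equation}\label{W2}
\|\cW v\|_{L^2(Q_z)}\lesssim\e\big\||\nabla u|+|f|+\e|F-\lambda u|\big\|_{L^2(Q_z)} .
\end{equation}
\end{lemma}

\begin{proof}
In the sense of distributions in $\Omega$,
\[
-\Delta u+\nabla\pi-(F-\lambda u+\dive f)=\sum_{z\in\cZ}g_z,
\]
where $g_z\in H^{-1}(\R^d)$ is supported in $T_z$. Since $d\ge3$, there is a solenoidal $w_z$ with $-\Delta w_z+\nabla q_z=g_z$ in $\R^d$, $w_z\in L^{2d/(d-2)}$ and $\nabla w_z,q_z\in L^2$. Define $\hat w_z$ and $h_z$ from $(w_z,q_z)$ by the formulas of Section \ref{sec2}, and put
\[
v:=u-\sum_z\hat w_z,\qquad\tilde\pi:=\pi-\sum_z\vp_zq_z .
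\]
On $T_z$ we have $u=0$, so $w_z=-v$ there. Thus $w_z$ is exactly the exterior flow associated with $v$. It follows that $\sum\hat w_z=\cW v$ and $\sum h_z=\cH v$. The identity $-\Delta\hat w_z+\nabla(\vp_zq_z)=g_z+h_z$ gives \eqref{veq}. As $\cH v$ is bounded, (F1) shows that $v\in W^{1,p}_0(\Omega)$.

The distribution $g_z$ annihilates $H^1$ fields that vanish on $T_z$, and $E_z\bar w_z$ is solenoidal. Hence
\[
\|\nabla w_z\|_2^2=\langle g_z,E_z\bar w_z\rangle=\int(\nabla u+f):\nabla E_z\bar w_z-\int(F-\lambda u)\cdot E_z\bar w_z .
\]
By \eqref{E} and Sobolev's inequality, $\|\nabla E_z\bar w_z\|_2+r^{-1}\|E_z\bar w_z\|_2\lesssim\|\nabla w_z\|_2$. Similarly, $\|\hat w_z\|_2\lesssim\|w_z\|_{L^2(Q_z)}\lesssim\e\|\nabla w_z\|_2$. These bounds imply \eqref{W2}.
\end{proof}

\subsection{Low frequencies}

\begin{proposition}\label{prop:low}
Suppose that $|\lambda_j|\le\e^{-2}$ for all $j$. The data $f_j$ need not vanish. With $v_j$ given by Lemma \ref{lem:dec},
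\[
\|(\ell_j^{-2}u_j)\|_p+\|(\ell_j^{-2}v_j)\|_p+\|(\ell_j^{-1}\nabla v_j)\|_p\lesssim\cN .
\]
\end{proposition}

\begin{proof}
Here $\e\le\sqrt3\,\ell_j$, so $s_j\simeq\ell_j$. Put $X:=\|(\ell_j^{-1}\nabla v_j)\|_p$ and $Y:=\|(\ell_j^{-2}v_j)\|_p$; both are finite. By \eqref{W} and $\ell_j\le\sigma$,
\begin{equation}\label{XY0}
\|(\ell_j^{-2}u_j)\|_p+\|(\cH v_j)\|_p\lesssim X+Y .
\end{equation}
Let $\Lambda\ge1$ and $\mu_j:=\Lambda^2\ell_j^{-2}$. We add $\mu_jv_j$ to both sides of \eqref{veq} and apply \eqref{F3b}. Using $|\lambda_j|\le\ell_j^{-2}$ and \eqref{XY0}, we find
\[
\Lambda X\le C(\Lambda\cN+\Lambda^2Y+X)
\]
with $C$ independent of $\Lambda$. For a fixed large $\Lambda$ the last term is absorbed, and
\begin{equation}\label{XY1}
X\lesssim\cN+Y .
\end{equation}

For $k\ge1$ and $t=2^{-k}s_j$, we have $|v_j-\E_tv_j|\le Ct\,\cM(\nabla v_j)$ almost everywhere. Consequently
\[
|v_j|\le C2^{-k}\ell_j\,\cM(\nabla v_j)+2^{kd/2}\big(\E_{s_j}|v_j|^2\big)^{\frac12}.
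\]
By \eqref{W2}, $\ell_j^{-4}\E_{s_j}|v_j|^2\lesssim\E_{s_j}(e_j+\cD_j)$. Duality and the maximal theorem give $\|\sum_j\E_{s_j}\cD_j\|_{p/2}\lesssim\cN^2$. The Fefferman--Stein inequality and \eqref{large} now yield
\[
Y\le C2^{-k}X+C2^{kd/2}\cN .
\]
For a fixed large $k$, this and \eqref{XY1} give $X+Y\lesssim\cN$. We conclude by \eqref{XY0}.
\end{proof}

\subsection{High frequencies}

Let now $|\lambda_j|>\e^{-2}$ and $f_j=0$ for all $j$. Then $s_j=\e$ and $\ell_j^{-2}\simeq|\lambda_j|$. For $z\in\cZ$ put
\[
\Gamma_z:=\|(F_j)\|_{L^p(Q_z)}+\e^{\frac dp}\Big(\fint_{Q_z}\sum_je_j\Big)^{\frac12}.
\]
By \eqref{large}, $\sum_z\Gamma_z^p\lesssim\cN^p$. Choose shells $S_z\Subset S_z'\Subset S_z''\subset Q_z\setminus T_z$, obtained by rescaling fixed ones. Let $c_j$ be the mean of $\pi_j$ over $S_z''$. We claim that
\begin{equation}\label{shell}
\|(\lambda_ju_j)\|_{L^p(S_z)}+\e^{-1}\|(\nabla u_j)\|_{L^p(S_z)}+\e^{-1}\|(\pi_j-c_j)\|_{L^p(S_z)}\lesssim\Gamma_z .
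\end{equation}

By (F2),
\[
\|\pi_j-c_j\|_{L^2(S_z'')}\lesssim\big\||\nabla u_j|+\e|F_j-\lambda_ju_j|\big\|_{L^2(Q_z)}\lesssim\e\big\|e_j^{1/2}+|F_j|\big\|_{L^2(Q_z)}.
\]
Since $\Delta\pi_j=\dive F_j$ in $S_z''$, interior estimates give
\[
\e^{-1}\|(\pi_j-c_j)\|_{L^p(S_z')}+\|(\nabla\pi_j)\|_{L^p(S_z')}\lesssim\Gamma_z .
\]
Let $y_j:=(\lambda_j-\Delta)^{-1}g_j$ in $\R^d$, where $g_j:=1_{S_z'}(F_j-\nabla\pi_j)$. The standard kernel bounds give $|\lambda_j||y_j|+|\lambda_j|^{1/2}|\nabla y_j|\lesssim\cM g_j$. So the family $(y_j)$ obeys the bounds claimed for $(u_j)$ in \eqref{shell}, even with norms over $\R^d$. The difference $y_j':=u_j-y_j$ solves $(\lambda_j-\Delta)y_j'=0$ in $S_z'$. Caccioppoli's inequality holds for this equation uniformly in $\lambda_j\in\Sigma_\theta$. Iterating it, we get
\[
\sup_{S_z}\big(|y_j'|^2+\e^2|\nabla y_j'|^2\big)\lesssim\fint_{S_z'}|u_j|^2+|y_j|^2 .
\]
We multiply by $|\lambda_j|^2$, sum over $j$, and use $|\lambda_j|\e\ge\e^{-1}$. This proves \eqref{shell}.

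Now put $u_{j,z}:=\vp_zu_j-\fB_z(u_j\cdot\nabla\vp_z)$. With the pressure $\vp_z(\pi_j-c_j)$, this compactly supported field solves the resolvent problem in $\R^d\setminus T_z$ with source $\vp_zF_j+H_{j,z}$, where
\[
H_{j,z}:=-2(\nabla\vp_z\cdot\nabla)u_j-u_j\Delta\vp_z+(\pi_j-c_j)\nabla\vp_z-(\lambda_j-\Delta)\fB_z(u_j\cdot\nabla\vp_z).
\]
The field $H_{j,z}$ is supported in $\overline{S_z}$, and $\|(H_{j,z})\|_p\lesssim\Gamma_z$ by \eqref{shell} and (F2). The estimate \eqref{F3a} is invariant under similarities, so $\|(\lambda_ju_{j,z})\|_p\lesssim\Gamma_z$.

The remainder $u_j-\sum_zu_{j,z}$ vanishes near the holes, and its pressure is constant near each of them. It thus solves the resolvent problem in $\Omega$ with source $(1-\sum_z\vp_z)F_j-\sum_zH_{j,z}$, and \eqref{F3a} applies again. As the cells are disjoint, we obtain
\[
\|(\lambda_ju_j)\|_p^p\lesssim\cN^p+\sum_z\Gamma_z^p\lesssim\cN^p .
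\]
Together with Proposition \ref{prop:low}, this proves Theorem \ref{thm:sq}.

\section{Proof of Theorem \ref{thm1}}\label{sec5}

In this section $\lambda=0$ and $2\le p<\infty$. Note that $\e\lesssim\ell_0\le\sigma$.

\subsection{Upper bounds}

Assume $(H_\delta)$. By Proposition \ref{prop:low}, $u=v+\cW v$ with
\begin{equation}\label{up}
\ell_0^{-1}\big(\|u\|_p+\|v\|_p\big)+\|\nabla v\|_p\lesssim\ell_0\|F\|_p+\|f\|_p .
\end{equation}
This bounds $C_p$ and $D_p$. By \eqref{W} and \eqref{mean},
\[
\|\nabla u\|_p\lesssim\|\nabla v\|_p+\omega_p[v]_p\lesssim(\kappa_p+\e b_p\omega_p)\big(\ell_0\|F\|_p+\|f\|_p\big).
\]
The number $\e b_p\omega_p$ equals $1$ for $p<d$, equals $b_d$ for $p=d$, and is $\lesssim\ell_0\omega_p\le\kappa_p$ for $p>d$. This proves the upper bounds for $A_p$, and for $B_p$ when $p\ne d$.

Let $p=d$ and $f=0$. By \eqref{W} and \eqref{up}, $\|\cH v\|_d\lesssim\|F\|_d$. So \eqref{veq} and (F1) give $\|\nabla^2v\|_{L^d(\Omega)}\lesssim\|F\|_d$. We use $m_{z,d}\lesssim m_{z,2d}$, then \eqref{mean} with exponent $2d$, and then the embedding $W^{2,d}\subset W^{1,2d}$ on each cell:
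\[
[v]_d\lesssim\|v\|_d+\e\|\nabla v\|_d+\e^2\|\nabla^2v\|_{L^d(\Omega)}\lesssim\ell_0^2\|F\|_d .
\]
Hence $B_d\lesssim\ell_0\kappa_d$.

For the pressure, we test \eqref{1} with $\cR\fB g$, where $g\in L^{p'}(\Omega)$ has mean zero. By \eqref{R} and \eqref{Rp},
\[
\inf_c\|\pi-c\|_{L^p(\Omega)}\lesssim(1+\omega_{p'})\big(\|\nabla u\|_p+\|f\|_p\big)+\|F\|_p .
\]
We have $\omega_{p'}\le\sigma^{-1}$, $\omega_{p'}\omega_p=\sigma^{-2}$ and $\omega_{d'}b_d\lesssim\sigma^{-1}$. Thus $\omega_{p'}(1+A_p)\lesssim\ell_0^{-1}$ and $\omega_{p'}B_p\lesssim1$, which gives \eqref{press}.

\subsection{Lower bounds}

Here only \eqref{holes} is assumed. Let $\mathbf e_1$ be the first unit vector. If a solenoidal field $\phi$ equals $\mathbf e_1$ on $N_z$, then
\begin{equation}\label{onehole}
\|\nabla(\phi+\cW\phi)\|_{L^p(N_z)}\gtrsim r^{\frac dp-1}.
\end{equation}
Indeed, let $w$ be the flow outside $T$ with a constant boundary value $\xi\ne0$. It is analytic and decays, so it is not constant in $N\setminus T$. Hence $\xi\mapsto\|\nabla w\|_{L^p(N\setminus T)}$ is a norm on $\R^d$, and \eqref{onehole} follows by scaling.

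There is a block $Q_*$ of side $\simeq\ell_0$. If $\ell_0/\e$ is large, we take it inside a fixed cube contained in $\Omega$; otherwise we take a single cell. Fix a smooth solenoidal field with compact support in the unit cube, equal to $\mathbf e_1$ at distance at least $c_0/4$ from the boundary. Let $\phi$ be its rescaling to $Q_*$. For a fixed proportion of the cells of $Q_*$, which we call good, $\phi=\mathbf e_1$ on
\[
Q_z':=\{x\in Q_z:{\rm dist}(x,\partial Q_z)\ge c_0\e\}.
\]
By \eqref{Weq}, $u:=\phi+\cW\phi$ solves \eqref{1} with $F=-\Delta\phi+\cH\phi$ and $f=0$. Lemma \ref{lem:W} gives $|F|\lesssim\ell_0^{-2}1_{Q_*}$. The same $u$ solves \eqref{1} with the source $\dive f$ alone, where $f=\nabla\Delta^{-1}F$ is given by the Newtonian potential. Since $p(d-1)>d$,
\[
\|F\|_p\lesssim\ell_0^{\frac dp-2},\qquad\|f\|_p\lesssim\ell_0^{\frac dp-1}.
\]
In a good cell $u$ has mean $\mathbf e_1$ over $Q_z'$, so $\|u\|_p\gtrsim\ell_0^{d/p}$. Poincar\'e's inequality in $Q_*$, and \eqref{onehole} summed over the good cells, give
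\[
\|\nabla u\|_p\gtrsim\ell_0^{\frac dp}(\ell_0^{-1}+\omega_p)=\ell_0^{\frac dp-1}\kappa_p .
\]
This proves all the lower bounds in \eqref{sharp} except the logarithmic one.

For that one we may assume that $\eta$ is small. Fix $z\in\cZ$, put $y:=x-x_z$, and choose $C_3$ with $N_z\subset\{|y|<C_3r\}$. Let $J:=\log\frac{c_0\e}{C_3r}\simeq|\log\eta|$. Take a smooth $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and set
\[
\Psi:=y_2\,\chi\Big(\frac1J\log\frac{|y|}{C_3r}\Big),\qquad\phi:=(\partial_2\Psi,-\partial_1\Psi,0,\dots,0).
\]
The field $\phi$ is solenoidal, supported in $Q_z$, and equal to $\mathbf e_1$ on $N_z$. Its gradient is supported in $\{C_3r\le|y|\le c_0\e\}$ and bounded by $C/(J|y|)$. The field $u=\phi+\cW\phi$ solves \eqref{1} with $F=0$ and $f=-\nabla\phi+\nabla\Delta^{-1}h_z$, and
\[
\|f\|_d\lesssim J^{\frac1d-1}+\e^2\sigma^{-2}\lesssim J^{\frac1d-1}.
\]
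By \eqref{onehole}, $\|\nabla u\|_d\gtrsim1$. Hence $A_d\gtrsim|\log\eta|^{1-1/d}$. Theorems \ref{thm1} and \ref{thm3} are now proved.

\section{Proof of Theorem \ref{thm4}}\label{sec6}

By duality we may take $p>2$. If the theorem fails, then along a subsequence $D_p\le C_*\sigma^2$ for all choices of the $t_z$. We show that this would give an $L^p$ estimate for Darcy's law with any measurable permeability.

For a ball, $M=m_0I$. Let $t:\overline\Omega\to[c_0,1]$ be continuous, and put $t_z:=t(\e z)$ and $k:=(m_0t^{d-2})^{-1}$. Fix $F\in L^\infty(\Omega)$, let $u$ solve \eqref{1} with $\lambda=0$ and $f=0$, and set $U_\e:=\sigma^{-2}u$. By \eqref{coer}, $U_\e$ and $\sigma\nabla U_\e$ are bounded in $L^2$. Along a subsequence $U_\e\rightharpoonup U$, where $U$ is solenoidal with zero normal trace on $\partial\Omega$. The argument of Section \ref{sec:P}, with $\Omega$ in place of $V_n$, shows that the normalized pressures converge in $L^2(\Omega)$ to some $P\in H^1(\Omega)$.

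Let $\psi\in C_c^\infty(\Omega)$ and $\xi\in\R^d$. We test \eqref{1} with $\psi(\xi+\cW\xi)$, and \eqref{Weq} for $v=\xi$ with $\psi u$. Since $\cW\xi\to0$ in $L^2$ and $\sigma\to0$, comparing the two identities gives
\[
\int\sigma^2\cH\xi\cdot\psi U_\e\to\int\psi\,(F-\nabla P)\cdot\xi .
\]
As in Section \ref{sec:corr}, replacing $\psi U_\e$ by its cell means costs $O(\e/\sigma)=o(1)$. So the left-hand side also tends to $\int\psi\,k^{-1}\xi\cdot U$. Therefore
\begin{equation}\label{dk}
U=k(F-\nabla P),\quad\dive U=0\ \mbox{ in }\Omega,\qquad U\cdot n=0\ \mbox{ on }\partial\Omega,
\end{equation}
and by weak lower semicontinuity
\begin{equation}\label{dkp}
\|U\|_p\le C_*\|F\|_p .
\end{equation}

Put $k_0:=1/m_0$ and $k_1:=c_0^{2-d}/m_0$. Every measurable $k:\Omega\to[k_0,k_1]$ is the almost everywhere limit of continuous functions with values in $[k_0,k_1]$. By the energy estimate, the corresponding $L^2$ solutions $U$ to \eqref{dk} are unique and converge in $L^2$. Hence \eqref{dkp} holds for all such $k$.

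We now use Kellogg's checkerboard \cite{Ke}. Move the origin into $\Omega$, and let $k=k_1$ where $x_1x_2>0$ and $k=k_0$ elsewhere. Define $\beta\in(0,1)$ by $\tan^2(\beta\pi/4)=k_0/k_1$. In polar coordinates $(\varrho,\alpha)$ of the $(x_1,x_2)$-plane, let $P_*$ be the odd function given by
\[
P_*=\begin{cases}\varrho^\beta\cos\big(\beta(\alpha-\frac\pi4)\big),&0\le\alpha\le\frac\pi2,\\[2pt]
\varrho^\beta\cot\frac{\beta\pi}4\,\sin\big(\beta(\frac{3\pi}4-\alpha)\big),&\frac\pi2\le\alpha\le\pi .\end{cases}
\]
It is harmonic in each quadrant, and both $P_*$ and $k\,\partial_\alpha P_*$ are continuous. Thus $k\nabla P_*=\nabla^\perp\Psi_*$, where $\nabla^\perp:=(-\partial_2,\partial_1,0,\dots,0)$ and $\Psi_*(x_1,x_2)$ is continuous and homogeneous of degree $\beta$. Let $\chi\in C_c^\infty(\Omega)$ equal $1$ near the origin. Then $U=-\nabla^\perp(\chi\Psi_*)$ and $P=\chi P_*$ solve \eqref{dk} with the bounded source
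\[
F=P_*\nabla\chi-k^{-1}\Psi_*\nabla^\perp\chi .
\]
Near the origin $|U|\simeq\varrho^{\beta-1}$. For $c_0$ small we have $p(1-\beta)\ge2$, so $U\notin L^p$. This contradicts \eqref{dkp}, and Theorem \ref{thm4} follows.

\section{Conclusions and perspectives}\label{sec7}

For periodic or equidistributed holes and $p\ge2$, a stationary flow splits as $u=v+\cW v$. The field $v$ obeys the estimates of a Stokes resolvent problem without holes, with parameter $\ell_0^{-2}$. The growth of $A_p$ comes entirely from the exterior flows that make up $\cW v$. It does not affect the velocity itself, which is why the resolvent and maximal regularity bounds are uniform.

Several questions are not settled here. In dimension two the exterior flows do not decay, and Lemma \ref{lem:W} needs a logarithmic substitute. We have not tried to lower the smoothness of $\Omega$ and $T$, and we do not claim that the pressure bound \eqref{press} is optimal. Finally, Theorems \ref{thm3} and \ref{thm4} suggest that, for an arbitrary dilute configuration, the bound $D_p\lesssim\ell_0^2$ is equivalent to a uniform $W^{1,p}$ estimate for the Darcy problem whose resistance is the mean of the $M_z$ at scale $\sigma$.

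\begin{thebibliography}{00}

\bibitem{Al} G. Allaire. Homogenization of the Navier-Stokes equations in open sets perforated with tiny holes, I and II. {\em Arch. Ration. Mech. Anal.}, {\bf 113} (1990), 209-259 and 261-298.

\bibitem{AL} M. Avellaneda, F.-H. Lin. Compactness methods in the theory of homogenization. {\em Comm. Pure Appl. Math.}, {\bf 40} (1987), 803-847.

\bibitem{CP} L.A. Caffarelli, I. Peral. On $W^{1,p}$ estimates for elliptic equations in divergence form. {\em Comm. Pure Appl. Math.}, {\bf 51} (1998), 1-21.

\bibitem{DHP} R. Denk, M. Hieber, J. Pr\"uss. $R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type. {\em Mem. Amer. Math. Soc.}, {\bf 166} (2003), no. 788.

\bibitem{Ga} G.P. Galdi. {\em An Introduction to the Mathematical Theory of the Navier-Stokes Equations. Steady-State Problems}, second edition. Springer, 2011.

\bibitem{Gi} Y. Giga. Domains of fractional powers of the Stokes operator in $L_r$ spaces. {\em Arch. Ration. Mech. Anal.}, {\bf 89} (1985), 251-265.

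\bibitem{GS} Y. Giga, H. Sohr. On the Stokes operator in exterior domains. {\em J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, {\bf 36} (1989), 103-130.

\bibitem{JLP} W. Jing, Y. Lu, C. Prange. Unified quantitative analysis of the Stokes equations in dilute perforated domains via layer potentials. arXiv:2409.16960.

\bibitem{Ke} R.B. Kellogg. On the Poisson equation with intersecting interfaces. {\em Applicable Anal.}, {\bf 4} (1974), 101-129.

\bibitem{KW} P.C. Kunstmann, L. Weis. Maximal $L_p$-regularity for parabolic equations, Fourier multiplier theorems and $H^\infty$-functional calculus. In {\em Lecture Notes in Math.} {\bf 1855}, Springer, 2004, 65-311.

\bibitem{LA} R. Lipton, M. Avellaneda. Darcy's law for slow viscous flow past a stationary array of bubbles. {\em Proc. Roy. Soc. Edinburgh Sect. A}, {\bf 114} (1990), 71-79.

\bibitem{Lu1} Y. Lu. On uniform estimates for Laplace equation in balls with small holes. arXiv:1503.01103.

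\bibitem{Lu2} Y. Lu. Uniform estimates for Stokes equations in a domain with a small hole and applications in homogenization problems. arXiv:1510.01678.

\bibitem{Ma} N. Masmoudi. Some uniform elliptic estimates in a porous medium. {\em C. R. Math. Acad. Sci. Paris}, {\bf 339} (2004), 849-854.

\bibitem{MH} A. Mecherbet, M. Hillairet. $L^p$ estimates for the homogenization of Stokes problem in a perforated domain. arXiv:1611.06077.

\bibitem{NS} A. Noll, J. Saal. $H^\infty$-calculus for the Stokes operator on $L_q$-spaces. {\em Math. Z.}, {\bf 244} (2003), 651-688.

\bibitem{RS} R. Righi, Z. Shen. Dirichlet problems in perforated domains. arXiv:2402.13021.

\bibitem{Sh1} Z. Shen. Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators. {\em Ann. Inst. Fourier}, {\bf 55} (2005), 173-197.

\bibitem{Sh2} Z. Shen. Compactness and large-scale regularity for Darcy's law. arXiv:2104.05074.

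\bibitem{Sh3} Z. Shen. Uniform estimates for Dirichlet problems in perforated domains. arXiv:2208.12198.

\bibitem{SW} Z. Shen, J. Wallace. Uniform $W^{1,p}$ estimates and large-scale regularity for Dirichlet problems in perforated domains. arXiv:2209.00192.

\bibitem{Ta} L. Tartar. Incompressible fluid flow in a porous medium: convergence of the homogenization process. Appendix to E. S\'anchez-Palencia, {\em Non-Homogeneous Media and Vibration Theory}, Lecture Notes in Phys. {\bf 127}, Springer, 1980.

\bibitem{We} L. Weis. Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity. {\em Math. Ann.}, {\bf 319} (2001), 735-758.

\end{thebibliography}

\end{document}
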